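# A short proof of the Bugeaud–Han–Wen–Yao theorem on irrationality exponents of Mahler numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ solve a first-order Mahler equation. Bugeaud, Han, Wen and Yao proved that $f(1/b)$ is transcendental and bounded its irrationality exponent in terms of the gaps between the nonzero Hankel determinants of $f$. We give a short, self-contained proof. It yields the sharp bound of Badziahin and Rajchert, without continued fractions or asymptotics for the denominators of the approximants.

## 1. Introduction

The irrationality exponent $\mu(\xi)$ of an irrational real number $\xi$ is the supremum of the $\tau$ for which $|\xi-p/q|<q^{-\tau}$ has infinitely many rational solutions $p/q$. By Dirichlet's theorem, $\mu(\xi)\ge2$. The Hankel determinants of $f(z)=\sum_{j\ge0}c_jz^j$ are $H_n=\det(c_{h+j})_{0\le h,j<n}$.

**Theorem.** *Let $b,d\ge2$ be integers. Let $f\in\mathbb Z[[z]]$ converge in the open unit disc and satisfy*
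$$f(z)=\frac{A(z)}{B(z)}+\frac{C(z)}{D(z)}\,f(z^d),\tag{1}$$
*where $A,B,C,D\in\mathbb Z[z]$ and $BCD$ vanishes at none of the points $b^{-d^m}$, $m\ge0$. Suppose that $H_{n_i}\neq0$ for positive integers $n_0<n_1<\cdots$, and put*
$$\rho=\limsup_{i\to\infty}\frac{n_{i+1}}{n_i}\in[1,\infty].$$
*Then $\xi=f(1/b)$ is transcendental and*
$$\mu(\xi)\le1+\rho .$$
*In particular, $\mu(\xi)=2$ if $\rho=1$.*

### Previous results

Bugeaud, Han, Wen and Yao [BHWY, Theorem 4.1], extending a method of Bugeaud [Bu], proved this statement under the same hypotheses with the weaker bound $(1+\rho)\min\{\rho^2,d\}$. Their proof quotes theorems of Fatou [Fa] and Nishioka [Ni] for transcendence, and a lemma of Adamczewski and Rivoal [AR, Lemma 4.1] for the exponent.

The best known result is the exact formula
$$\mu(\xi)=1+\limsup_{k\to\infty} d_{k+1}/d_k,$$
due to Badziahin [Ba, Theorem 2] for $A=0$ and extended to the inhomogeneous equation by Rajchert [Ra, Chapter 3]. Here the $d_k$ are the degrees of the denominators of the continued fraction convergents of $z^{-1}f(1/z)$. These are exactly the indices of the nonzero Hankel determinants.

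These proofs follow a common plan:

1. Take the Padé approximants, or convergents, at the indices where $H_n\ne0$.
2. Iterate (1) explicitly and obtain two-sided estimates for the resulting denominators and errors, using infinite products.
3. Arrange the doubly indexed approximations into sequences and compare consecutive terms.
4. Apply a general criterion for irrationality exponents, namely [AR, Lemma 4.1] or its two-sequence refinement [Ba, Proposition 1].

### What is new

The contribution of this note is the proof of the upper bound; the value $1+\rho$ is that of Badziahin and Rajchert. We use a Padé form of **every** degree $n$, whether or not $H_n=0$, and we never remove common factors. The available degrees then have no gaps, so each fraction $p/q$ can be tested against one linear form whose parameters are read off from $q$. The test needs only an upper bound on the coefficient of $\xi$ in that form.

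As a result, step 1 becomes a count of linear equations, step 2 becomes a crude induction, step 3 disappears, and step 4 becomes one inequality.

The ingredients are classical. Combining Padé approximation with the functional equation over a finite range of degrees is the method of [Bu]. The independence of the Hankel columns is also used in [BHWY, §3], and inequality (4) below is the elementary principle behind [AR, Lemma 4.1]. The transcendence proof consists of arguments of Fatou [Fa] and Mahler [Ma]. We give them in full, so no transcendence theorem is quoted.

Sections 2–4 contain the whole proof. Section 5 gives two complements that the Theorem does not need.

## 2. Two lemmas

Put $X_m=b^{d^m}$, so that $X_{m+1}=X_m^d\ge X_m^2$.

**Lemma 1.** *There is an integer $K\ge1$ such that, for every $m\ge0$, there are integers $r,s,t$ with*
$$t\,f(1/X_m)=r\xi+s,\qquad t\ne0,\qquad |r|+|s|+|t|\le X_m^K .$$

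*Proof.* Clearing denominators in (1) gives
$$B(z)C(z)\,f(z^d)=B(z)D(z)\,f(z)-A(z)D(z).\tag{2}$$
Set $z=1/X_m$ and multiply by $X_m^e$, where $e$ bounds the degrees of $BC$, $BD$ and $AD$. We obtain
$$w\,f(1/X_{m+1})=u\,f(1/X_m)+v$$
with integers $u,v,w$ of size $O(X_m^e)$ and $w\ne0$. Since $X_m\ge2$, there is an integer $K\ge1$, independent of $m$, with $|u|+|v|+|w|\le X_m^K$.

For $m=0$ take $(r,s,t)=(1,0,1)$. If $(r,s,t)$ works for $m$, then $(ur,\ us+vt,\ wt)$ works for $m+1$, because the sum of the absolute values of its entries is at most $X_m^{2K}\le X_{m+1}^K$. ∎

**Lemma 2.** *The function $f$ is not rational. For every $n\ge1$ there are $P_n,Q_n\in\mathbb Z[z]$ of degree at most $n$ such that the order $\omega_n$ of $R_n=Q_nf-P_n$ at $0$ satisfies*
$$2n\le\omega_n<\infty,\qquad \limsup_{n\to\infty}\frac{\omega_n}{n}\le1+\rho .$$

*Proof.* Let $Q=\sum_{j=0}^nx_jz^{n-j}$ be a nonzero polynomial. For $h\ge0$, the coefficient of $z^{n+h}$ in $Qf$ is
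$$y_h=\sum_{j=0}^n c_{h+j}\,x_j .$$
If $\ell>n$ and $H_\ell\ne0$, then $(y_0,\dots,y_{\ell-1})\neq0$, since this vector is a nontrivial combination of columns of an invertible matrix. So $Qf$ has a nonzero term of degree in $[n,n+\ell)$. For a given $Q$ we may take $n$ arbitrarily large, so $Qf$ is never a polynomial. Thus $f$ is not rational.

Now, given $n$, choose integers $x_0,\dots,x_n$, not all zero, that solve the $n$ equations $y_0=\dots=y_{n-1}=0$. Let $Q_n$ be the corresponding polynomial, and let $P_n$ be the sum of the terms of $Q_nf$ of degree less than $n$. Then $2n\le\omega_n<n+\ell$ for every $\ell$ as above. When $n_i\le n<n_{i+1}$, taking $\ell=n_{i+1}$ gives $\omega_n/n<1+n_{i+1}/n_i$. ∎

## 3. The bound for the exponent

Put $L=K+1$.

**Linear forms.** Fix $n$. As $z\to0$, the polynomial $Q_n(z)$ stays bounded and $R_n(z)/z^{\omega_n}$ has a nonzero limit. Hence there is $m_0(n)$ such that, for $m\ge m_0(n)$ and $X=X_m$,
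$$|Q_n(1/X)|\le X,\qquad X^{-\omega_n-1}\le|R_n(1/X)|\le X^{-\omega_n+1}.$$
With $r,s,t$ from Lemma 1, we have
$$\Lambda:=tX^nR_n(1/X)=a\xi-a',$$
where $a=rX^nQ_n(1/X)$ and $a'=tX^nP_n(1/X)-sX^nQ_n(1/X)$ are integers. Since $|r|\le X^K$ and $1\le|t|\le X^K$,
$$|a|\le X^{n+L},\qquad X^{n-\omega_n-L}\le|\Lambda|\le X^{n-\omega_n+L}.\tag{3}$$

**Testing a fraction.** We may assume that $\rho<\infty$. Let $\tau>1+\rho$. By Lemma 2 there is an integer $N\ge1$ such that
$$\omega_{k+L+2}+2L\le\tau k\qquad\text{for all }k\ge N .$$
Given $p/q$ with $q\ge b^N$, define $m$, $X$, $k$ and $n$ in turn by
$$X_m^N\le q<X_{m+1}^N,\qquad X=X_m,\qquad X^k\le q<X^{k+1},\qquad n=k+L+2 .$$
Then $N\le k<dN$. So $n$ lies in a fixed finite set, while $m\to\infty$ as $q\to\infty$. Therefore (3) holds for this pair $(n,m)$ once $q$ is large enough.

Since $\omega_n\ge2n$, we have
$$|\Lambda|\le X^{L-n}=X^{-k-2}\le\frac1{2q}.$$
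Adding an integer multiple of $1/q$ to $\Lambda$ therefore cannot decrease its absolute value, and so
$$|a|\,\Bigl|\xi-\frac pq\Bigr|=\Bigl|\Lambda+\frac{a'q-ap}{q}\Bigr|\ge|\Lambda| .\tag{4}$$
By (3), (4) and the choice of $N$,
$$\Bigl|\xi-\frac pq\Bigr|\ge X^{-\omega_n-2L}\ge X^{-\tau k}\ge q^{-\tau}.$$
This holds for all $p$ and all large $q$. As $\tau>1+\rho$ was arbitrary, $\mu(\xi)\le1+\rho$. ∎

## 4. Transcendence

**The function $f$ is transcendental (Fatou's argument).** Suppose that $\sum_{j=0}^kT_jf^j=0$ with $T_j\in\mathbb Z[z]$ and $T_k\ne0$. Then $T_kf$ satisfies a monic equation with coefficients in $\mathbb Z[z]$. Those coefficients are bounded in the unit disc, hence so is $T_kf$. By Parseval's identity, the Taylor coefficients of $T_kf$ are square-summable. They are integers, so $T_kf$ is a polynomial. This contradicts Lemma 2.

**The number $\xi$ is transcendental (Mahler's argument).** Suppose that $\xi$ is algebraic of degree $g$, and fix $n=gL+1$. Solving $n^2$ linear equations in $(n+1)^2$ unknowns gives a nonzero $F\in\mathbb Z[z,y]$, of degree at most $n$ in each variable, such that
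$$E(z):=F(z,f(z))=O(z^{n^2})\qquad(z\to0).$$
Since $f$ is transcendental, $E$ is not identically zero. Thus $E(1/X_m)\ne0$ for all large $m$.

For such $m$, put $X=X_m$, take $r,s,t$ from Lemma 1, and set
$$G(y)=t^nX^n\,F\Bigl(\frac1X,\frac{ry+s}{t}\Bigr)\in\mathbb Z[y].$$
With implied constants independent of $m$, the polynomial $G$ has degree at most $n$ and coefficients $O(X^{Ln})$, and
$$0\ne G(\xi)=t^nX^nE(1/X)=O(X^{Ln-n^2}).$$
At each of the other $g-1$ conjugates of $\xi$, the value of $G$ is $O(X^{Ln})$.

Fix an integer $\delta\ge1$ such that $\delta\xi$ is an algebraic integer. The norm of $\delta^nG(\xi)$ from $\mathbb Q(\xi)$ to $\mathbb Q$ is then a nonzero integer of size $O(X^{gLn-n^2})=O(X^{-n})$. This is impossible for large $m$, and the Theorem is proved. ∎

## 5. Complements

The same linear forms give the matching lower bound, and so recover the formula of Badziahin and Rajchert in the present setting.

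**Proposition 3.** *If $(n_i)$ lists all $n\ge1$ with $H_n\ne0$, then $\mu(\xi)=1+\rho$.*

*Proof.* Fix $n>L$ and let $m\to\infty$ in (3). Then $\Lambda\ne0$ and $\Lambda\to0$, so $a\ne0$ for large $m$, and the fractions $a'/a$ take infinitely many values. By (3),
$$\Bigl|\xi-\frac{a'}a\Bigr|\le|a|^{-1}X^{-(\omega_n-n-L)}\le|a|^{-\omega_n/(n+L)} .$$
Hence $\mu(\xi)\ge\limsup\omega_n/n$. It remains to show that $\omega_{n_i}\ge n_i+n_{i+1}-1$.

Put $n=n_i$ and $\ell=\omega_n-n+1>n$. In the notation of the proof of Lemma 2, $y_h=0$ for $h<\ell-1$ and $y_{\ell-1}\ne0$. Let $\mathbf c_0,\dots,\mathbf c_{\ell-1}$ be the columns of the $\ell\times\ell$ Hankel matrix. Simultaneously for $0\le k<\ell-n$, replace $\mathbf c_{n+k}$ by
$$\sum_{j=0}^nx_j\mathbf c_{j+k}=(y_{h+k})_{0\le h<\ell}.$$
This triangular operation multiplies the determinant by $x_n^{\ell-n}$. The new matrix is block triangular. Its first diagonal block is the $n\times n$ Hankel matrix, and its second has $y_{\ell-1}$ on the antidiagonal and zeros above it. Therefore
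$$x_n^{\ell-n}H_\ell=\pm H_n\,y_{\ell-1}^{\ell-n}\ne0 .$$
So $H_\ell\neq0$ and $n_{i+1}\le\ell$, as required. ∎

**Proposition 4.** *In the Theorem and in Proposition 3, the hypothesis on $BCD$ can be weakened to the following: $B$ and $D$ are nonzero polynomials, and $C(b^{-d^m})\ne0$ for all $m\ge0$.*

*Proof.* The hypothesis was used only to ensure that $w\ne0$ in Lemma 1. The rational function $AD/B=D(z)f(z)-C(z)f(z^d)$ is holomorphic in the open unit disc. It therefore equals $A_1/B_1$, where $A_1,B_1\in\mathbb Z[z]$ and $B_1$ has no zero in that disc. In the proof of Lemma 1, replace (2) by
$$B_1(z)C(z)\,f(z^d)=B_1(z)D(z)\,f(z)-A_1(z).$$
The coefficient $B_1C$ is nonzero at every $1/X_m$, and the rest is unchanged. ∎

In this form the Theorem also contains Theorems 2.1 and 4.2 of [BHWY]. These are the cases where $\rho=1$ and, respectively, $D=1$ or the $c_j$ take finitely many values.
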